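\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz}

\newcommand{\bbE}{\mathbb E}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\sD}{\mathscr D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\lc}{\lesssim}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The Haar maximal operator in Triebel-Lizorkin spaces]
{The Haar maximal operator in Triebel-Lizorkin spaces: the exact range}
\author{Claude}
\date{Autonomous unpublished manuscript}

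\subjclass[2020]{46E35, 42B25, 42C40, 60G42}
\keywords{Haar system, dyadic averaging operators, Doob's inequality, Triebel-Lizorkin spaces, Sierpi\'nski gasket}

\begin{abstract}
For $s>0$ and $q>d/(d+s)$ we determine, with all endpoints, when the maximal operator $\sup_N|\bbE_Nf|$ of the dyadic partial sums of the Haar series maps $F^s_{p,q}(\bbR^d)$ to $F^s_{p,r}(\bbR^d)$. The answer is independent of $q$, allows exactly the indices $r>d/(d+s)$, and includes spaces on which the norms of the $\bbE_N$ grow exponentially. In the plane, and only there, the range has an additional edge, determined by the dimension of the Sierpi\'nski gasket.
\end{abstract}

\maketitle

\section{Introduction and statements of main results}

Let $\sD_N$ be the family of half-open dyadic cubes in $\bbR^d$ with side length $2^{-N}$, and let $\sD=\bigcup_{N\ge0}\sD_N$. Write $\ell(Q)$ for the side length of $Q$ and $f_Q$ for the mean of $f$ over $Q$. The dyadic averages
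\[
\bbE_Nf=\sum_{Q\in\sD_N}f_Q\one_Q
\]
are the partial sums of the Haar series of $f$, taken over complete frequency levels. This paper is about the maximal operator
\[
\bbE^*f=\sup_{N\ge0}|\bbE_Nf|.
\]
All functions to which it is applied are real-valued.

Three classical facts hold in $L^p$ for $1<p<\infty$. The $\bbE_N$ are uniformly bounded, the Haar system is an unconditional basis, and $\bbE^*$ is bounded (Doob's inequality). The first two are well understood in the Triebel-Lizorkin spaces $F^s_{p,q}$, which include the Hardy-Sobolev spaces $H^s_p=F^s_{p,2}$.

We recall the situation for $s>0$ and $0<p,q<\infty$. By work of Triebel \cite{Tbases}, Seeger and Ullrich \cite{SU}, and Garrig\'os, Seeger and Ullrich \cite{GSU}, the Haar system is an unconditional basis exactly when
\[
\max\{\tfrac dp-d,\tfrac dq-d\}<s<\min\{1,\tfrac1p,\tfrac1q\}.
\]
A single operator $\bbE_N$ is bounded exactly when $d/p-d\le s<1/p$. In that range, by \cite{GSU0,GSU}, one has for $N\ge1$
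\begin{equation}\label{ENnorm}
\|\bbE_N\|_{F^s_{p,q}\to F^s_{p,q}}\approx
\begin{cases}
2^{(s-1)N}& \text{if } s>1,\\
N^{1/2-1/q}&\text{if } s=1,\ q>2,\\
1&\text{otherwise.}
\end{cases}
\end{equation}

Our main theorem is the counterpart of these results for Doob's inequality. Put
\[
r_s=\frac d{d+s},\qquad \vartheta=2-\log_23=0.415\ldots
\]
Note that $s>d/p-d$ is the same as $p>r_s$, and that $\vartheta$ is the codimension of the Sierpi\'nski gasket in the plane.

\begin{theorem}\label{main}
Let $s>0$, $0<p<\infty$, $r_s<q\le\infty$ and $0<r\le\infty$. The inequality
\begin{equation}\label{mainineq}
\|\bbE^*f\|_{F^s_{p,r}(\bbR^d)}\lc\|f\|_{F^s_{p,q}(\bbR^d)}
\end{equation}
holds for all bounded, compactly supported $f\in F^s_{p,q}$ if and only if the following three conditions are satisfied.
\begin{enumerate}
\item[(i)] $d/p-d<s<1/p$.
\item[(ii)] $r>d/(d+s)$.
\item[(iii)] Either $d\ne2$ or $s<1+\vartheta/p$.
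\end{enumerate}
In that case \eqref{mainineq} holds with $q=\infty$ for every $f\in F^s_{p,\infty}$, and the Haar series of $\bbE^*f$ converges unconditionally in $F^s_{p,r}$.
\end{theorem}

In particular, for $s>0$ the operator $\bbE^*$ is bounded on $H^s_p$ if and only if (i) and (iii) hold. See Figure \ref{fig} for the case $d=2$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=2.4]
\draw[->] (-0.1,0)--(2.3,0) node[right] {$\frac1p$};
\draw[->] (0,-0.1)--(0,2.15) node[above] {$s$};
\fill[gray!25] (0,0)--(1.7095,1.7095)--(1.8928,1.7856)--(1,0)--cycle;
\draw[dashed] (0,0)--(2,2)--(1,0);
\draw[dotted] (0,1)--(1.5,1);
\draw (0,1)--(2.2,1.9131) node[right] {\footnotesize $s=1+\vartheta/p$};
\draw (1,0.03)--(1,-0.03) node[below] {$1$};
\draw (2,0.03)--(2,-0.03) node[below] {$2$};
\draw (0.03,1)--(-0.03,1) node[left] {$1$};
\draw (0.03,2)--(-0.03,2) node[left] {$2$};
\end{tikzpicture}
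\caption{The case $d=2$, $s>0$. Each $\bbE_N$ is bounded in the dashed triangle, with exponentially growing norms above the dotted line. The operator $\bbE^*$ is bounded in the open shaded region.}
\label{fig}
\end{figure}

Thus the maximal operator behaves better than the individual operators in two respects. First, it is bounded for many $s\ge1$, in spite of \eqref{ENnorm}. On the line $s$ can be arbitrarily large. Second, it improves the fine index, whereas a uniform bound for $\bbE_N:F^s_{p,q}\to F^s_{p,r}$ forces $r\ge q$. On the other hand, $\bbE^*$ is unbounded on the segment $s=d/p-d$, $0<s<1$, where the Haar system is a Schauder basis \cite{GSU}.

The positive part of Theorem \ref{main} comes from a decomposition which remains valid for $s\ge1/p$. For a sequence $a=(a_Q)_{Q\in\sD}$ let
\[
\|a\|_{f^s_{p,r}}=\Big\|\Big(\sum_{Q\in\sD}\big(\ell(Q)^{-s}|a_Q|\big)^r\one_Q\Big)^{1/r}\Big\|_p .
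\]
Set $\theta_1=1$, and $\theta_d=\vartheta$ for $d\ge2$.

\begin{theorem}\label{decomp}
Let $r_s<p<\infty$, $r>r_s$ and $0<s<1+\theta_d/p$. For every $f\in F^s_{p,\infty}(\bbR^d)$ there are $a_Q\ge0$ such that
\[
\bbE^*f=\sum_{Q\in\sD}a_Q\one_Q,\qquad \|a\|_{f^s_{p,r}}\lc\|f\|_{F^s_{p,\infty}}.
\]
\end{theorem}

The upper bound on $s$ is optimal in every dimension (Remark \ref{optimal}). The exponent $\vartheta$ enters through the following sharp inequality, whose constant does not depend on $d$.

\begin{theorem}\label{records}
For every nonconstant affine function $P$ on $\bbR^d$ and every $n\ge0$,
\[
\big|\{x\in[0,1)^d:\ \bbE_nP(x)=\max_{0\le k\le n}\bbE_kP(x)\}\big|\le(3/4)^n .
\]
If $d\ge2$, equality holds for $P(x)=x_1+x_2$.
\end{theorem}

The study of maximal operators on Sobolev spaces began with Kinnunen \cite{K}. Korry \cite{Ko} showed that the Hardy-Littlewood operator is bounded on $F^s_{p,q}$ for $0<s<1$ and $1<p,q<\infty$. Both arguments use that the operator commutes with translations, which $\bbE^*$ does not. Aldaz and P\'erez L\'azaro \cite{AP} found a gain of regularity of a different kind: on the line, the uncentered maximal function of a function of bounded variation is absolutely continuous. The closest earlier result known to us is Weigt's theorem \cite{W} that the variation of the dyadic maximal function is controlled by the variation of the function. It belongs to the boundary point $p=s=1$ of Figure \ref{fig} and is not used here.

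Our results have the following limits. If $q\le r_s$, conditions (i)--(iii) are still sufficient, by embedding, but we do not know whether (ii) is necessary. We do not treat $s\le0$ or complex-valued $f$. Nor do we address the questions in \cite{GSU} on density and unconditional basic sequences at $s=1$.

\subsection*{\it This paper}
Some standard tools are collected in \S\ref{pre}. In \S\ref{mart} we prove the martingale inequality responsible for the gain in the fine index. Theorem \ref{records} is proved in \S\ref{rec}. These are combined in \S\ref{suff} to give Theorem \ref{decomp} and the positive part of Theorem \ref{main}. The counterexamples are in \S\ref{nec}.

\section{Preliminaries}\label{pre}

Throughout, $s>0$ and $M$ denotes the Hardy-Littlewood maximal operator. We write $\osc_Qg=\sup_Qg-\inf_Qg$.

\subsection{\it Quasi-norms}
We use the characterization by local means \cite[2.4.6]{T2}, in the form of \cite[\S2.1]{GSU}. Let $\beta_0,\beta\in C_c^\infty((-\frac12,\frac12)^d)$ satisfy $\widehat\beta_0\ne0$ on $\{|\xi|\le1\}$ and $\widehat\beta\neq0$ on $\{1/8\le|\xi|\le1\}$, and let $\beta$ have sufficiently many vanishing moments. With $\beta_k=2^{kd}\beta(2^k\cdot)$ for $k\ge1$,
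\begin{equation}\label{localmeans}
\|g\|_{F^s_{p,r}}\approx\Big\|\Big(\sum_{k\ge0}|2^{ks}\beta_k*g|^r\Big)^{1/r}\Big\|_p .
\end{equation}

Let $\cP$ be the space of real polynomials of degree at most $\lfloor s\rfloor$. The next lemma is one half of the known description of $F^s_{p,\infty}$ by oscillations, see \cite[3.5.1]{T2}.

\begin{lemma}\label{poly}
Let $r_s<p<\infty$ and $f\in F^s_{p,\infty}$. Then $f$ is locally integrable, and there is a function $G$ with $\|G\|_p\lc\|f\|_{F^s_{p,\infty}}$ and the following property. For each $R\in\sD$ there is $P\in\cP$ such that
\[
\frac1{|R|}\int_R|f-P|\le\ell(R)^s\inf_RG.
\]
If $\ell(R)=1$ one can take $P=0$.
\end{lemma}

\begin{proof}
Let $f=\sum_{j\ge0}\Lambda_jf$ be a Littlewood-Paley decomposition with real kernels, and put
\[
F(x)=\sup_{j\ge0}\ \max_{|\alpha|\le\lfloor s\rfloor+1}\ \sup_{|y-x|_\infty\le2^{-j}}2^{j(s-|\alpha|)}|\partial^\alpha\Lambda_jf(y)|.
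\]
Peetre's maximal inequality \cite{Pe} gives $\|F\|_p\lc\|f\|_{F^s_{p,\infty}}$. Fix $\sigma$ with $r_s<\sigma<\min\{p,1\}$. Let $R\in\sD_k$ and $A=(|R|^{-1}\int_RF^\sigma)^{1/\sigma}$. For $j\ge k$,
\[
\frac1{|R|}\int_R|\Lambda_jf|\le2^{(k-j)d}\Big(\sum_{Q\in\sD_j,\,Q\subset R}\sup_Q|\Lambda_jf|^\sigma\Big)^{1/\sigma}
\le2^{-js}2^{(j-k)(\frac d\sigma-d)}A .
\]
Since $s>d/\sigma-d$, these terms add up to $O(2^{-ks}A)$.

For $j<k$, the function $\Lambda_jf$ differs on $R$ from a Taylor polynomial in $\cP$ by $O(2^{(j-k)(\lfloor s\rfloor+1)}2^{-js}A)$. These terms also add up to $O(2^{-ks}A)$, and they are absent if $k=0$. So we can take $G=C(M[F^\sigma])^{1/\sigma}$.
\end{proof}

\subsection{\it Sums of characteristic functions}
The following estimates are of the type used in \cite{FJ} and \cite[Chapter 2]{Tbases}.

\begin{lemma}\label{synth}
Let $r_s<r<\min\{p,1\}$, $p<\infty$ and $a\in f^s_{p,r}$.
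\begin{enumerate}
\item[(a)] The numbers $b_Q=|Q|^{-1}\sum_{Q'\subset Q}|a_{Q'}||Q'|$ satisfy $\|b\|_{f^s_{p,r}}\lc\|a\|_{f^s_{p,r}}$.
\item[(b)] If $s<1/p$, then $g=\sum_Qa_Q\one_Q$ converges unconditionally in $F^s_{p,r}$, and $\|g\|_{F^s_{p,r}}\lc\|a\|_{f^s_{p,r}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $\|a\|_{f^s_{p,r}}=1$. Put $t=p/r>1$ and $c_Q=(\ell(Q)^{-s}|a_Q|)^r$, so that $\|\sum c_Q\one_Q\|_t=1$. We argue by duality, with $h\ge0$ and $\|h\|_{t'}=1$.

(a) If $Q'\subset Q$ and $\ell(Q')=2^{-m}\ell(Q)$, then $\int_{3Q}h\lc2^{md}\int_{Q'}Mh$. As $r\le1$ and $(s+d)r>d$,
\begin{equation}\label{bbound}
\sum_Q\big(\ell(Q)^{-s}b_Q\big)^r\int_{3Q}h\lc\sum_{m\ge0}2^{m(d-(s+d)r)}\sum_{Q'}c_{Q'}\int_{Q'}Mh\lc1 .
\end{equation}

(b) Suppose first that the sum is finite. Let $E_{Q,m}\subset3Q$ be the set of points within distance $2^{-m}\ell(Q)$ of $\partial Q$ in the maximum norm. By the support and cancellation of $\beta_k$,
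\[
|\beta_k*g|\lc\sum_{Q\in\sD_k}b_Q\one_{3Q}+\sum_{m=1}^k\sum_{Q\in\sD_{k-m}}|a_Q|\one_{E_{Q,m}} .
\]
The contribution of the first sum to $\int\sum_k|2^{ks}\beta_k*g|^r\,h$ is bounded by \eqref{bbound}. For the second, note that $sr<1/t$, and choose $1<\tau<t'$ with $1-1/\tau>sr$. Since $|E_{Q,m}|\lc2^{-m}|Q|$, H\"older's inequality bounds this contribution by a constant times
\[
\sum_{m\ge1}2^{m(sr-1+1/\tau)}\sum_Qc_Q\int_Q(M[h^\tau])^{1/\tau}\lc1 .
\]
By \eqref{localmeans} this proves the estimate for finite sums.

Unconditional convergence follows from dominated convergence in the expression for $\|a\|_{f^s_{p,r}}$. By (a) the series also converges in $L^1_{\rm loc}$, and the two limits agree as distributions.
\end{proof}

\subsection{\it A Carleson type lemma}
We need a variant of the duality argument for tent spaces \cite{CMS}.

\begin{lemma}\label{carl}
Let $1<t<\infty$ and $\cQ\subset\sD$, and let $c_Q,\lambda_Q\ge0$ for $Q\in\cQ$. Suppose that
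\[
\sum_{Q\in\cQ:\ Q\subset R,\ \lambda_Q\le\mu}c_Q|Q|\le\mu|R|\qquad\text{for all }R\in\cQ,\ \mu>0 .
\]
Then $\|\sum_{\cQ}c_Q\one_Q\|_t\lc\|\sup_{\cQ}\lambda_Q\one_Q\|_t$.
\end{lemma}

\begin{proof}
The hypothesis gives $c_Q=0$ whenever $\lambda_Q=0$. Let $\lambda=\sup\lambda_Q\one_Q$ and $0\le h\in L^{t'}$. For $i,j\in\bbZ$ consider the cubes with $2^{i-1}<\lambda_Q\le2^i$ and $2^{j-1}<h_Q\le2^j$. The maximal ones are disjoint and lie in $\{\lambda>2^{i-1},\ \bbE^*h>2^{j-1}\}$. Applying the hypothesis to each of them gives
\[
\sum_Qc_Q\int_Qh\le\sum_{i,j}2^{i+j}\big|\{\lambda>2^{i-1},\ \bbE^*h>2^{j-1}\}\big|\lc\int\lambda\,\bbE^*h\lc\|\lambda\|_t\|h\|_{t'}.\qedhere
\]
\end{proof}

\section{A martingale inequality}\label{mart}

Fix an integer $\nu\ge1$ and let $\sD'=\bigcup_{k\ge0}\sD_{k\nu}$. We shall need $\nu>1$ only when $d=1$ and $s\ge2$. The \emph{successors} of $R\in\sD'$ are its $2^{\nu d}$ dyadic subcubes of side length $2^{-\nu}\ell(R)$.

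For $f\in L^1_{\rm loc}$, $R\in\sD'$ and successors $Q$ of $R$, define
\begin{gather*}
m_R=\max\{f_{R'}:R'\in\sD,\ R'\supset R\},\qquad Y_R=\ell(R)^{-s}(m_R-f_R),\\
\xi_Q=\ell(R)^{-s}(f_Q-f_R),\qquad \gamma_R=\gamma_R(f)=\max_Q|\xi_Q|.
\end{gather*}
The mean of $f$ over a dyadic cube between $Q$ and $R$ is an average of means over successors of $R$. Hence
\[
\max\{m_R,f_Q\}\le m_Q\le\max\{m_R,\ f_R+\ell(R)^s\gamma_R\}.
\]
It follows that
\begin{gather}
2^{\nu s}(Y_R-\xi_Q)_+\le Y_Q\le2^{\nu s}(Y_R+2\gamma_R),\label{step}\\
0\le m_Q-m_R\le\ell(R)^s(\gamma_R-Y_R)_+ .\label{incr}
\end{gather}

Fix $L\ge(1-2^{-s})^{-1}$, and call $R\in\sD'$ \emph{live} if $Y_R\le L\gamma_R$. By \eqref{incr}, the running maximum can only increase when one passes from a live cube to a successor. By \eqref{step},
\begin{equation}\label{mono}
Y_Q\ge Y_R\quad\text{if $R$ is not live and $Q$ is a successor of $R$.}
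\end{equation}
Let $\cL_J$ be the family of live cubes with $\ell(R)\ge2^{-J}$, and put
\[
\Gamma_J=\sup_{R\in\cL_J}\gamma_R\one_R,\qquad \Sigma_J=\Big(\sum_{R\in\cL_J}\gamma_R^r\one_R\Big)^{1/r}.
\]

\begin{proposition}\label{key}
Let $r_s<r<\min\{p,1\}$ and $p<\infty$. Then $\|\Sigma_J\|_p\le C\|\Gamma_J\|_p$, with $C$ independent of $f$ and $J$.
\end{proposition}

\begin{proof}
We begin with a one step inequality. The numbers $\xi_Q$ add up to zero over the successors of $R$. So $\sum_Q(Y_R-\xi_Q)_+$ is at least $2^{\nu d}Y_R$, and also at least $\sum_Q(-\xi_Q)_+\ge\gamma_R$. By \eqref{step} and $r\le1$,
\[
\sum_Q|Q|Y_Q^r\ge2^{\nu(sr-d)}|R|\Big(\sum_Q(Y_R-\xi_Q)_+\Big)^r\ge|R|\max\{AY_R^r,\ 2^{-\nu d}\gamma_R^r\},
\]
where $A=2^{\nu((s+d)r-d)}$. The assumption $r>r_s$ means that $A>1$. Taking a convex combination of the two bounds, we obtain
\begin{equation}\label{bellman}
c\,|R|\gamma_R^r\le\sum_Q|Q|Y_Q^r-|R|Y_R^r,\qquad c=(1-A^{-1})2^{-\nu d}.
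\end{equation}

For $R\in\cL_J$ let $\lambda_R$ be the maximum of $\gamma_{R'}^r$ over the live cubes $R'\supset R$. Then $\sup\lambda_R\one_R=\Gamma_J^r$. By Lemma \ref{carl} with $t=p/r$, it suffices to show that
\begin{equation}\label{packing}
\sum_{R\in\cL_J:\ R\subset R_0,\ \lambda_R\le\mu}\gamma_R^r|R|\lc\mu|R_0|\qquad(R_0\in\cL_J,\ \mu>0).
\end{equation}

Let $\cT$ be the finite tree of those cubes of $\sD'$ in $R_0$ which contain a cube occurring in this sum. We claim that
\[
Y_R\le L\mu^{1/r}\quad\text{and}\quad\gamma_R\le\mu^{1/r}\qquad\text{for all }R\in\cT.
\]
Indeed, choose $R''\subset R$ occurring in the sum, and let $R'$ be the largest live cube with $R''\subset R'\subset R$. Then $\gamma_{R'}^r\le\lambda_{R''}\le\mu$, and \eqref{mono} gives $Y_R\le Y_{R'}\le L\mu^{1/r}$. The bound on $\gamma_R$ is clear if $R=R'$. Otherwise it follows from $L\gamma_R<Y_R$.

By the claim and \eqref{step}, every successor $Q$ of a cube in $\cT$ satisfies $Y_Q^r\lc\mu$. Now sum \eqref{bellman} over $R\in\cT$. The right hand side telescopes. It is at most $\sum|Q|Y_Q^r$, summed over those successors of cubes in $\cT$ which are not themselves in $\cT$. These are disjoint subcubes of $R_0$, and \eqref{packing} follows.
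\end{proof}

\section{Proof of Theorem \ref{records}: records of polynomials}\label{rec}

Given a polynomial $P$, call a dyadic cube $Q\subset[0,1)^d$ a \emph{record cube} if $P_Q\ge P_R$ for all $R\in\sD$ containing $Q$.

\subsection{\it Proof of Theorem \ref{records}}
We may assume $P(x)=v\cdot x$ with $v\ne0$. Regard $[0,1)^d$ as a probability space, with expectation $\mathsf E$. Then
\[
\bbE_nP-\bbE_{n-1}P=2^{-n-1}\eta_n,\qquad \eta_n=v\cdot\varepsilon_n,
\]
where the $\varepsilon_n$ are independent and uniformly distributed in $\{-1,1\}^d$. The variables $y_n=2^{n+1}(\max_{k\le n}\bbE_kP-\bbE_nP)$ satisfy
\[
y_0=0,\qquad y_n=(2y_{n-1}-\eta_n)_+ .
\]
We have to estimate the probability that $y_n=0$. If $v$ has only one nonzero entry, this probability is $2^{-n}$. So assume that $v$ has at least two.

The variable $U=\sum_{n\ge1}2^{-n}\eta_n$ is distributed like $v\cdot X$ with $X$ uniform in $[-1,1]^d$. Its density $\phi$ is a convolution of at least two uniform densities on symmetric intervals. It is therefore continuous, even and log-concave. Let $\Psi(y)=\int_y^\infty\phi$. For $y,t\ge0$, log-concavity gives $\phi(y+t)\phi(0)\le\phi(y)\phi(t)$. Integrating in $t$ we get
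\begin{equation}\label{hazard}
\Psi(y)\le\Phi(y):=\frac{\phi(y)}{2\phi(0)},\qquad y\ge0 .
\end{equation}

Next, $U=(\eta_1+U')/2$, where $U'$ is a copy of $U$ independent of $\eta_1$. This gives the first of the identities
\[
\mathsf E\,\Psi(2y-\eta_1)=\Psi(y),\qquad \mathsf E\,\Phi(2y-\eta_1)=\tfrac12\Phi(y),
\]
and differentiation gives the second.

Put $h=\Psi+\Phi$. Then $h\ge0$ and $h(0)=1$. For $y\ge0$ we have, by \eqref{hazard},
\[
h(-y)=1-\Psi(y)+\Phi(y)\ge1 .
\]
Thus $h(y_+)\le h(y)$ for all real $y$. Using \eqref{hazard} once more, we find for $y\ge0$
\[
\mathsf E\,h\big((2y-\eta_1)_+\big)\le\Psi(y)+\tfrac12\Phi(y)\le\tfrac34h(y).
\]
By induction, the probability that $y_n=0$ is at most $\mathsf E\,h(y_n)\le(3/4)^n$.

For $P(x)=x_1+x_2$, the event $\eta_1,\dots,\eta_n\ge0$ has probability $(3/4)^n$ and implies $y_n=0$. So equality holds. \qed

\subsection{\it Cubes which are almost records}

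\begin{lemma}\label{near}
Let $A\ge1$ and $\theta<\theta_d$. If $d\ge2$, assume $s<2$. There is a constant $C$ with the following property. For every nonconstant $P\in\cP$ and $n\ge1$, the cubes $Q\in\sD_n$ in $[0,1)^d$ which satisfy
\begin{equation}\label{almost}
P_R-P_Q\le A\osc_QP\quad\text{for all }R\in\sD\text{ with }R\supset Q
\end{equation}
have total measure at most $C2^{-n\theta}$.
\end{lemma}

\begin{proof}
Let $d\ge2$, so that $P$ is affine. Given $Q$ as in \eqref{almost}, let $R$ be the smallest record cube containing it, say $R\in\sD_{n-j}$. Then $0\le P_R-P_Q\le A\osc_QP$. Hence $Q$ lies in the slab
\[
\{x\in R:\ |P(x)-P_R|\le(A+1)2^{-n}\|\nabla P\|_{\ell^1}\},
\]
which has measure $O(2^{-j}|R|)$. By Theorem \ref{records}, the total measure is
\[
\lc\sum_{j=0}^n(3/4)^{n-j}2^{-j}\lc(3/4)^n=2^{-n\vartheta}.
\]

Now let $d=1$. Choose $j_0\in\bbN$ with $2^{j_0}>2A+2$. Let $w$ be a large integer and put $j=j_0+w$. Call a dyadic interval $I\subset[0,1)$ \emph{regular} if its distance to every complex zero of $P'$ is at least $B|I|$. We choose $B=B(j,s)$ so large that on every regular interval
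\[
\sup_I|P'|\le(1+2^{-j})\inf_I|P'|.
\]
Subintervals of regular intervals are regular, and each $\sD_k$ contains $O(B)$ irregular intervals. So all but $O(B)$ of the intervals $Q\in\sD_n$ in $[0,1)$ lie in one of $O(Bn)$ maximal regular intervals.

Fix such a maximal interval $I_0$, and suppose that $P$ increases on it. The decreasing case is symmetric. Let $Q\subset I\subset I_0$, where $Q$ satisfies \eqref{almost} and $|Q|\le2^{-j}|I|$. Put $\mu=\inf_IP'$, and denote the midpoints by $x_I$ and $x_Q$. On $I$ we have
\[
|P(x)-P(x_I)-\mu(x-x_I)|\le2^{-j}\mu|I|.
\]
Since $\osc_QP\le2\mu|Q|$, condition \eqref{almost} with $R=I$ gives
\[
x_I-x_Q\le(2A+2)2^{-j}|I|<2^{-w}|I|.
\]

Describe $Q$ by the sequence of left and right halves leading to it from $I_0$. The last inequality says that, except in the final $j$ steps, each left step is followed by $w-1$ right steps. So there are at most $2^j(w+1)^{1+n/w}$ possibilities for $Q\subset I_0$. The total measure is thus $O_w(n(w+1)^{n/w}2^{-n})$. This suffices when $w$ is large, because $\theta<1$.
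\end{proof}

\section{Proof of Theorem \ref{decomp}, and sufficient conditions in Theorem \ref{main}}\label{suff}

Assume the hypotheses of Theorem \ref{decomp}. By monotonicity in $r$ we may assume $r_s<r<\min\{p,1\}$. If $d\ge2$, then $1/p<1+s/2$. Hence $s<1+\frac12(1+\frac s2)$, which means $s<2$.

Let $\nu$ be the least positive integer with $2^\nu>s$. A polynomial in $\cP$ with the same mean on all successors of a cube is constant. This is clear for affine functions, and for $d=1$ it follows by counting zeros. By scaling and the equivalence of norms on $\cP/\bbR$, there is $C_0\ge1$ such that
\begin{equation}\label{bern}
\osc_QP\le C_0\frac{\ell(Q)}{\ell(R)}\,\ell(R)^s\gamma_R(P)\qquad(P\in\cP,\ Q\subset R,\ Q,R\in\sD').
\end{equation}
We use the notation of \S\ref{mart} with $L=\max\{4C_0,(1-2^{-s})^{-1}\}$.

\subsection{\it The size of the increments on live cubes}

\begin{proposition}\label{sup}
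We have $\sup_J\|\Gamma_J\|_p\lc\|f\|_{F^s_{p,\infty}}$.
\end{proposition}

\begin{proof}
Let $G$ be as in Lemma \ref{poly}. If $s<1$, then $\cP$ consists of constants and $\Gamma_J\lc G$. So let $s\ge1$. The case $\ell(R)=1$ of Lemma \ref{poly} gives
\begin{equation}\label{crude}
\gamma_Q\le2\cdot2^{(k+\nu)d+ks}\inf_QG\qquad(Q\in\sD'\cap\sD_k).
\end{equation}
In particular $\Gamma_J\in L^p$.

Let $n$ be a multiple of $\nu$ with $2^n\ge16C_0$, to be fixed below, and put $K=4\cdot2^{(n+\nu)d+ns}$. Suppose that $x\in Q\in\cL_J$ and $\gamma_Q>KG(x)$. By \eqref{crude}, there is $R\in\sD'$ with $R\supset Q$ and $\ell(R)=2^n\ell(Q)$. Let $P$ be the polynomial attached to $R$ by Lemma \ref{poly}, and put $\omega=\ell(Q)^s\gamma_Q>0$. The choice of $K$ gives
\begin{equation}\label{close}
|f_{Q'}-P_{Q'}|\le\omega/4\quad\text{for all dyadic }Q'\subset R\text{ with }\ell(Q')\ge2^{-\nu}\ell(Q).
\end{equation}
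We draw three conclusions.

First, \eqref{close} and \eqref{bern} give
\[
\omega\le2\osc_QP\le2C_02^{-n}\ell(R)^s\gamma_R(P).
\]
In particular $P$ is not constant, and $\omega\le\ell(R)^s\gamma_R(P)$. Another use of \eqref{close} shows that $\gamma_R\ge\gamma_R(P)/2$. Hence
\begin{equation}\label{growth}
\omega\le4C_02^{-n}\ell(R)^s\gamma_R,\qquad\text{that is,}\qquad\gamma_Q\le4C_02^{n(s-1)}\gamma_R .
\end{equation}

Second, $R$ is live. Indeed, by \eqref{close}, \eqref{bern} and \eqref{growth},
\begin{align*}
m_R-f_R&\le(m_Q-f_Q)+(f_Q-f_R)\le(L+1)\omega+\osc_RP\\
&\le\big(\tfrac14(L+1)+2C_0\big)\ell(R)^s\gamma_R\le L\,\ell(R)^s\gamma_R .
\end{align*}

Third, for every dyadic $Q'$ with $Q\subset Q'\subset R$,
\[
P_{Q'}-P_Q\le m_Q-f_Q+\omega/2\le(2L+1)\osc_QP .
\]
Fix $\theta$ with $(s-1)p<\theta<\theta_d$, and apply Lemma \ref{near}, rescaled to $R$. It shows that $Q$ is contained in a set $S_R\subset R$, determined by $R$, $P$ and $n$, with $|S_R|\le C2^{-n\theta}|R|$. If the polynomial attached to $R$ is constant, put $S_R=\emptyset$.

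We have proved that
\[
\Gamma_J\le\max\Big\{KG,\ 4C_02^{n(s-1)}\sup_{R\in\cL_J}\gamma_R\one_{S_R}\Big\}.
\]
As $r<p$, Proposition \ref{key} gives $\sum_{R\in\cL_J}\gamma_R^p|R|\le\|\Sigma_J\|_p^p\lc\|\Gamma_J\|_p^p$. Therefore
\[
\|\Gamma_J\|_p^p\le K^p\|G\|_p^p+C'2^{n((s-1)p-\theta)}\|\Gamma_J\|_p^p,
\]
where $C'$ is independent of $n$, $J$ and $f$. We fix $n$ so large that the last term can be absorbed.
\end{proof}

\subsection{\it Proof of Theorem \ref{decomp}}
Let $m^*_Q=\max\{m_Q(f),m_Q(-f)\}$. Put $a_Q=|f_Q|$ for $Q\in\sD_0$, put $a_Q=m_Q^*-m_R^*$ if $Q$ is a successor of $R$, and put $a_Q=0$ for $Q\notin\sD'$. Then $a_Q\ge0$ and $\sum a_Q\one_Q=\bbE^*f$.

An increment of $m^*$ is at most the sum of the corresponding increments for $f$ and $-f$. So \eqref{incr} and Lemma \ref{poly} yield
\[
\Big(\sum_Q\big(\ell(Q)^{-s}a_Q\big)^r\one_Q\Big)^{1/r}\lc G+\sup_J\Sigma_J(f)+\sup_J\Sigma_J(-f).
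\]
Propositions \ref{key} and \ref{sup} and monotone convergence finish the proof. \qed

\subsection{\it Sufficient conditions in Theorem \ref{main}}
Assume (i)--(iii). Then $p>r_s$, and we claim that $(s-1)p<\theta_d$. For $d=2$ this is (iii). In general (i) gives $p>(d-1)/d$, and so $(s-1)p<1-p<1/d$. This proves the claim for $d=1$, and also for $d\ge3$, since $1/3<\vartheta$.

By embedding we may assume $r<\min\{p,1\}$. Now \eqref{mainineq} with $q=\infty$ follows from Theorem \ref{decomp} and Lemma \ref{synth}(b).

It remains to consider the Haar series of $u=\bbE^*f=\sum a_Q\one_Q$. If $H$ is a Haar function with $|H|=\one_Q$, then $|Q|^{-1}|\langle u,H\rangle|\le b_Q$, with $b$ as in Lemma \ref{synth}(a). Each such $H$ is a signed sum of the characteristic functions of the children of $Q$. So the two parts of Lemma \ref{synth} show that the Haar series converges unconditionally in $F^s_{p,r}$. Its sum is $u$, because $\bbE_Nu\to u$ in $L^1_{\rm loc}$. \qed

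\section{Necessary conditions in Theorem \ref{main}}\label{nec}

Assume that \eqref{mainineq} holds for bounded, compactly supported $f\in F^s_{p,q}$. We shall use twice that $G\in L^p$ implies
\begin{equation}\label{tail}
\lim_{\lambda\to\infty}\lambda^p|\{G>\lambda\}|=0 .
\end{equation}

\subsection{\it The condition $s>d/p-d$}
Choose $g\in C_c^\infty((-1,1)^d)$ with sufficiently many vanishing moments and with $\int_{[0,1)^d}g=1$. The functions $g_m=2^{md}g(2^m\cdot)$ are multiples of smooth atoms. By \cite{FJ},
\[
\|g_m\|_{F^s_{p,q}}\lc2^{m(s+d-d/p)}.
\]
On $[0,2^{-k})^d$ we have $\bbE^*g_m\ge2^{kd}$, for $0\le k\le m$. So $\int_{[0,1)^d}\bbE^*g_m\ge m/2$. The nonnegative functions $\bbE^*g_m$ are therefore unbounded in $\mathcal S'$, and hence in $F^s_{p,r}$. It follows that $s>d/p-d$.

From now on Lemma \ref{poly} can be applied to $\bbE^*f\in F^s_{p,r}\subset F^s_{p,\infty}$.

\subsection{\it The condition $s<1/p$}
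Take $f\in C_c^\infty((\frac12,1)^d)$ with $\int f=1$. Then $u=\bbE^*f$ equals $1$ on $[0,\frac12)^d$ and vanishes for $x_1<0$.

Apply Lemma \ref{poly} to the translate $u(\cdot-e_1/3)$. The hyperplane $x_1=1/3$ cuts each dyadic cube that it meets in the ratio $1:2$. So for every $k\ge1$ we have $G\gtrsim2^{ks}$ on a set of measure $\gtrsim2^{-k}$. By \eqref{tail}, $sp<1$.

\subsection{\it The condition $s<1+\vartheta/p$}\label{gasket}
Let $d\ge2$, let $f\in C_c^\infty$ agree with $x_1+x_2$ on the unit cube, and put $u=\bbE^*f$. Then $u=1$ on $[0,\frac12)^d$ and $u\ge3/2$ on $[\frac12,1)^d$. So $u$ has positive distance from $\cP$ in $L^1([0,1)^d)$.

If $Q=z+2^{-k}[0,1)^d$ is a record cube, then
\[
u(z+2^{-k}y)=f(z)+2^{-k}u(y),\qquad y\in[0,1)^d .
\]
Hence the function $G$ attached to $u$ by Lemma \ref{poly} satisfies $G\gtrsim2^{k(s-1)}$ on the record cubes in $\sD_k$. These have total measure $2^{-k\vartheta}$, by Theorem \ref{records}. If $s>1$, then \eqref{tail} gives $(s-1)p<\vartheta$. If $s\le1$ there is nothing to prove.

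\begin{remark}\label{optimal}
The same example shows that Theorem \ref{decomp} fails for $s\ge1+\theta_d/p$. Indeed, if $u=\sum a_Q\one_Q$, then $\inf_c|Q|^{-1}\int_Q|u-c|\le b_Q$. So Lemma \ref{synth}(a) can replace Lemma \ref{poly} in the argument. For $d=1$ take $f(x)=x$ on $[0,1)$. It has one record interval in each $\sD_k$.
\end{remark}

\subsection{\it The condition $r>d/(d+s)$}
We now know that $r_s<p<1/s$. For large $m\in4\bbN$ we construct a step function $f$ with
\begin{equation}\label{goal}
\|f\|_{F^s_{p,q}}\lc1,\qquad\|\bbE^*f\|_{F^s_{p,r_s}}^{r_s}\gtrsim m^{1-r_s}.
\end{equation}
Since $r_s<1$, this excludes all $r\le r_s$.

\subsubsection{The construction}
Let $C_j=[0,2^{-j})^d$ and $S_j=C_j+2^{-j}e_1$. Define
\[
\varphi=\frac2m\sum_{j=2,4,\dots,m}2^{jd}\one_{S_j},\qquad\psi=\varphi-2^{md}\one_{C_m}.
\]
Then $\int\varphi=1$ and $\int\psi=0$. The mean of $\psi$ over each $C_j$, $j\le m$, is at most $0$. On every other dyadic subcube of $C_0$ of side length at least $2^{-m}$, the function $\psi$ is constant and equal to $\varphi$. Consequently
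\begin{equation}\label{pattern}
\max_{0\le k\le m}\bbE_k\psi=\varphi .
\end{equation}

For a cube $Q$ let $\varphi^Q,\psi^Q,C_j^Q,S_j^Q$ be the corresponding objects, transported from $C_0$ to $Q$ by translation and dilation. Let $\cG_0=\{C_0\}$. Let $\cG_{i+1}$ consist of the cubes in $\sD_{(i+1)m}$ contained in $Q\setminus C_m^Q$ for some $Q\in\cG_i$. With $N=2^{md}$ and $\epsilon=2^{-m(d+s)}$, put
\[
f=\one_{C_0}+\epsilon\sum_{i=0}^{N-1}\sum_{Q\in\cG_i}\ell(Q)^s\psi^Q .
\]

The cubes $C_m^Q$ are disjoint and $\epsilon2^{md}\le1$, so $f\ge0$. Induction on $i$, using \eqref{pattern}, shows that $f_Q$ is the running maximum at each $Q\in\cG_i$, and that
\[
u:=\bbE^*f=\one_{C_0}+\epsilon\sum_{i=0}^{N-1}\sum_{Q\in\cG_i}\ell(Q)^s\varphi^Q .
\]
For $i<N$ the cubes in $\cG_i$ have total measure $(1-1/N)^i\ge1/4$.

\subsubsection{The upper bound in \eqref{goal}}
Fix $\rho$ with $r_s<\rho<\min\{p,q,1\}$. Let $X$ be the $\bbZ^d$-periodic extension of
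\[
\one_{C_m}+\sum_{j=1}^m2^{(j-m)(d+s)\rho}\one_{S_j}.
\]
Then $0\le X\le1$. Since $(d+s)\rho>d$, we also have $\int_{C_0}X\lc1/N$.

The definition of $f$ is a representation $f=\sum a_Q\one_Q$ with
\[
\sum_Q\big(\ell(Q)^{-s}|a_Q|\big)^\rho\one_Q(x)\le\one_{C_0}(x)\Big(1+\sum_{i=0}^{N-1}X(2^{im}x)\Big).
\]
The functions $X(2^{im}\cdot)$ depend on disjoint blocks of binary digits, so they are independent on $C_0$. Therefore
\[
\int_{C_0}\exp\Big(\sum_{i<N}X(2^{im}x)\Big)dx\le(1+C/N)^N\lc1 .
\]
Thus $\|a\|_{f^s_{p,\rho}}\lc1$. By Lemma \ref{synth}(b), $\|f\|_{F^s_{p,q}}\lc\|f\|_{F^s_{p,\rho}}\lc1$.

\subsubsection{The lower bound in \eqref{goal}}
Write $\beta*\one_{\{x_1\ge0\}}(x)=B(x_1)$. The function $B$ is smooth and supported in $(-\frac12,\frac12)$. It is not zero, because $\widehat\beta$ does not vanish identically on the $\xi_1$-axis.

Let $i<N$ and $Q\in\cG_i$. Let $j$ be even with $2\le j\le m/2$, and put $k=im+j+2$. Let $z$ be the center of the common face of $C_j^Q$ and $S_j^Q$, and let $V=z+2^{-k}[-1,1)^d\subset Q$. This set is a union of cubes in $\sD_k$, and it meets no $S_{j'}^Q$ with $j'$ even and $j'\ne j$. So on $V$,
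\[
u=\text{const}+\epsilon\,\ell(Q)^s\,\frac2m\,2^{jd}\one_{\{x_1\ge z_1\}}+e,
\]
where $e\ge0$ collects the generations after the $i$th. Each $\varphi^{Q'}$ has mean $1$ on $Q'$, and $k\le(i+1)m$. Hence the mean of $e$ over $V$ is $O(\epsilon\,\ell(Q)^s2^{-ms})$.

For $|x-z|_\infty<2^{-k-1}$ it follows that
\[
\beta_k*u(x)=\epsilon\,\ell(Q)^s\Big(\frac2m\,2^{jd}B\big(2^k(x_1-z_1)\big)+O(2^{-ms})\Big).
\]
If $m$ is large, then $|2^{ks}\beta_k*u|\gtrsim m^{-1}2^{(j-m)(d+s)}$ on a subset of $Q$ of measure $\gtrsim2^{-jd}|Q|$. Since $(d+s)r_s=d$, we obtain
\[
\int_Q|2^{ks}\beta_k*u|^{r_s}\gtrsim m^{-r_s}N^{-1}|Q| .
\]

Now sum over $Q\in\cG_i$, over the $m/4$ values of $j$, and over $i<N$. Different pairs $(i,j)$ give different values of $k$, so
\[
\int_{C_0}\sum_k|2^{ks}\beta_k*u|^{r_s}\gtrsim m^{1-r_s}.
\]
As $p>r_s$, H\"older's inequality and \eqref{localmeans} give the second estimate in \eqref{goal}. This completes the proof of Theorem \ref{main}. \qed

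\end{document}
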